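\documentclass[11pt]{amsart}

\usepackage{mathtools}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage[colorlinks,unicode]{hyperref}
\usepackage[noabbrev,capitalise,nameinlink]{cleveref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclarePairedDelimiter{\paren}{(}{)}
\DeclarePairedDelimiter{\set}{\{}{\}}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\Abs}{\lVert}{\rVert}
\DeclarePairedDelimiter{\floor}{\lfloor}{\rfloor}
\DeclarePairedDelimiter{\ceil}{\lceil}{\rceil}
\DeclareMathOperator{\sgn}{sgn}

\newcommand{\perm}{\psi^{\mathrm{max}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\dfn}[1]{\emph{#1}}

\begin{document}

\title{Counting Vantage Point Orderings via Ties}
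\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A choice of $k$ vantage points in $\RR^d$ ranks a set of $n$ candidate points by their total distance to the vantage points. Alon, Defant, Kravitz, and Zhu showed that the largest number of rankings that one set of candidates can receive is $\Theta_{d,k}(n^{2dk})$ for $d\geq 2$ and $\Theta_k(n^{4\ceil{k/2}-2})$ for $d=1$. We give a short, self-contained proof of this theorem that uses only calculus and linear algebra. The lower bound comes from a single first-order expansion around pairs of tied points, with no induction on $k$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Fix positive integers $d$ and $k$, and write $[k]=\set{1,\ldots,k}$. To a tuple $V=(v_1,\ldots,v_k)\in(\RR^d)^k=\RR^{dk}$ of \dfn{vantage points}, which need not be distinct, we attach the sum of Euclidean distances
\[D_V(x)=\Abs{x-v_1}+\cdots+\Abs{x-v_k}\qquad(x\in\RR^d).\]
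Let $C\subseteq\RR^d$ be a finite set of \dfn{candidates}. When $D_V$ is injective on $C$, listing the candidates by increasing value of $D_V$ gives an ordering of $C$, and we call $V$ a \dfn{witness} of this ordering. We write $\psi_k(C)$ for the number of orderings of $C$ that have a witness, and $\perm_{d,k}(n)$ for the largest value of $\psi_k(C)$ with $\abs{C}=n$.

For a single vantage point, Good and Tideman \cite{GT} found $\perm_{d,1}(n)$ exactly, and Zaslavsky \cite{Zas} later recovered their formula from the theory of hyperplane arrangements. Carbonero, Castellano, Gordon, Kulick, Ohlinger, and Schmitz \cite{CCG} raised the problem for two vantage points. Alon, Defant, Kravitz, and Zhu \cite{ADKZ} then determined the order of growth of $\perm_{d,k}(n)$ for all $d$ and $k$. Our purpose is to give a simpler proof of their theorem, which we state with explicit constants.

\begin{theorem}[{cf.\ \cite[Theorem~1.1]{ADKZ}}]\label{thm:main}
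Let $d,k,n\geq 1$. Put $N=k-1$ if $d=1$ and $k$ is even, and put $N=dk$ otherwise. Then
\[\floor*{\frac{n}{2N}}^{2N}\leq\perm_{d,k}(n)\leq(2^kn)^{2N}.\]
In particular, $\perm_{d,k}(n)=\Theta_{d,k}(n^{2dk})$ for $d\geq2$, and $\perm_{1,k}(n)=\Theta_k(n^{4\ceil{k/2}-2})$.
\end{theorem}

The only earlier proof we know of is the original one, and most of its difficulty lies in the lower bound. That argument \cite[Sections~4--6]{ADKZ} adds vantage points two at a time, relies on the theorem of Good and Tideman, and for $d\geq 2$ passes through two successive scaling limits and a long verification of genericity. We need none of these steps. Instead, we fix one tuple $V$, find $N$ pairs of points that are tied under $D_V$ and whose ties can be broken independently, and replace each of these points by a tiny arithmetic progression. \Cref{sec:lower} contains the construction, which is the same in every dimension, and \cref{sec:lowerd1,sec:lowerd2} supply the ties.

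Our upper bound, proved in \cref{sec:signs,sec:upper}, is closer to the one in \cite{ADKZ}. From that paper we take the idea of clearing square roots by multiplying conjugates, as well as the reduction that saves one parameter when $d=1$ and $k$ is even. The product of conjugates can vanish identically, and \cite{ADKZ} prevents this by smoothing the radicals, passing to a linearly independent subfamily, and using analyticity. We just add a small constant to each factor. We also replace the appeal to Warren's theorem \cite{War} by a short direct count, at the cost of a larger constant in the upper bound. As a result, the references below serve only to give credit; no proof depends on them.

\section{Sign patterns of sums of square roots}\label{sec:signs}

A \dfn{proper sign pattern} of functions $f_1,\ldots,f_m\colon\RR^N\to\RR$ is a vector in $\set{\pm1}^m$ that equals $(\sgn f_1(x),\ldots,\sgn f_m(x))$ for some $x\in\RR^N$. In this section $N$ may be any positive integer. We will prove the following substitute for \cite[Theorem~2.2]{ADKZ}.

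\begin{theorem}\label{thm:signs}
For $i\in[m]$, let $f_i=\pm\sqrt{g_{i,1}}\pm\cdots\pm\sqrt{g_{i,r}}$ for some fixed choice of signs, where the $g_{i,j}$ are nonnegative polynomials on $\RR^N$ of degree at most $2$. Then $f_1,\ldots,f_m$ have at most $(2^{r+1}m+1)^N$ proper sign patterns.
\end{theorem}

We begin with a crude form of the classical bounds of Milnor \cite{Mil} and Warren \cite{War}. Its proof uses known devices: counting components by critical points is standard, and the perturbation by high even powers comes from computational real algebraic geometry (see \cite{HJ} and \cite[Chapter~12]{BPR}).

\begin{lemma}\label{lem:components}
If $P\in\RR[x_1,\ldots,x_N]$ has degree at most $\Delta$, then $\set{x\in\RR^N:P(x)\neq0}$ has at most $(2\Delta+1)^N$ connected components.
\end{lemma}

\begin{proof}
Let $U_1,\ldots,U_t$ be distinct components. Choose $\eta>0$ so small that
\[Q=P^2-\eta\paren*{x_1^{2\Delta+2}+\cdots+x_N^{2\Delta+2}}\]
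is positive somewhere in each $U_j$. Since $Q\leq0$ on the boundary of the open set $U_j$ and $Q\to-\infty$ at infinity, $Q$ has a local maximum $z_j\in U_j$. On the set $Z=\set{z_1,\ldots,z_t}$ we therefore have
\[(2\Delta+2)\,\eta\,x_i^{2\Delta+1}=\frac{\partial (P^2)}{\partial x_i}\qquad(i\in[N]).\]
The right-hand side has degree less than $2\Delta+1$, so any monomial with an exponent above $2\Delta$ agrees on $Z$ with a polynomial of smaller total degree. Iterating, we see that every polynomial agrees on $Z$ with a linear combination of the $(2\Delta+1)^N$ monomials whose exponents are all at most $2\Delta$. Every function on the finite set $Z$ is given by a polynomial, so these monomials span $\RR^Z$. Hence $t\leq(2\Delta+1)^N$.
\end{proof}

\begin{proof}[Proof of \cref{thm:signs}]
Form a finite set $S\subseteq\RR^N$ by choosing one point for each proper sign pattern. For $i\in[m]$ and $\sigma\in\set{\pm1}^r$, let $f_{i,\sigma}=\sum_j\sigma_j\sqrt{g_{i,j}}$. Take $\delta>0$ smaller than all of the nonzero numbers $\abs{f_{i,\sigma}(x)}$ with $x\in S$, and put
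\[P=\prod_{i\in[m]}\ \prod_{\sigma\in\set{\pm1}^r}(\delta+f_{i,\sigma}).\]
By the choice of $\delta$, no factor vanishes at a point of $S$. The polynomial $\prod_\sigma(\delta+\sum_j\sigma_j\xi_j)$ is even in each variable $\xi_j$, so it is a polynomial of degree $2^{r-1}$ in $\xi_1^2,\ldots,\xi_r^2$. Thus $P$ is a polynomial on $\RR^N$ of degree at most $2^rm$.

At any two distinct points of $S$, some $f_i$ has opposite signs, and then so does the factor $\delta+f_i$ of $P$. The points of $S$ therefore lie in different components of $\set{P\neq0}$, and Lemma~\ref{lem:components} gives $\abs{S}\leq(2^{r+1}m+1)^N$.
\end{proof}

\section{The upper bound in \texorpdfstring{\cref{thm:main}}{Theorem 1.1}}\label{sec:upper}

From now on, $N$ is as in \cref{thm:main}. Let $C\subseteq\RR^d$ have $n$ elements. We first note that there is an $N$-dimensional subspace $E\subseteq\RR^{dk}$ containing a witness of every ordering of $C$ that has one. We take $E=\RR^{dk}$ unless $d=1$ and $k$ is even.

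In the remaining case we argue as in \cite[Section~3]{ADKZ}. Let $V$ be a witness, and let $v\leq v'$ be its two middle points. The minimizers of $D_V$ form the interval $[v,v']$, so this interval contains at most one candidate, and such a candidate is ranked first. Moving both $v$ and $v'$ to their midpoint does not change $D_V$ outside the interval and does not increase it inside, so it preserves the ordering. Since the vantage points can be relabeled, we may take $E=\set{V:v_1=v_2}$.

The ordering witnessed by $V\in E$ is determined by the signs of the $\binom n2$ functions $V\mapsto D_V(c)-D_V(c')$, one for each pair of candidates, and these signs are nonzero. Identifying $E$ with $\RR^N$ and applying \cref{thm:signs} with $r=2k$, we obtain
\[\psi_k(C)\leq\paren*{4^kn(n-1)+1}^N\leq(2^kn)^{2N}.\]

\section{The lower bound in \texorpdfstring{\cref{thm:main}}{Theorem 1.1}: the construction}\label{sec:lower}

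\subsection{Overview}
Suppose $D_V(a)=D_V(b)$. Place $m$ candidates near $a$ whose $D_V$-values are spaced $m\eps$ apart, and $m$ candidates near $b$ whose values are spaced $\eps$ apart. A small movement of $V$ slides one list of values past the other. As on a vernier scale, the interleaving of the two lists distinguishes $m^2$ different offsets. If we have $N$ tied pairs whose offsets can be prescribed independently, then we get $m^{2N}$ orderings from $2Nm$ candidates.

Two progressions with $m^2$ distinct differences are already used in \cite[Section~5]{ADKZ}, in the inductive step for $d=1$. Our observation is that, after linearization, this device handles all of the parameters at once and in every dimension. The plan of matching a Warren-type bound by a local construction around a nondegenerate configuration is in the spirit of Sauermann's work on algebraically defined graphs \cite{Sau}.

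\subsection{Independent ties}

\begin{definition}
Fix $V=(v_1,\ldots,v_k)$. A point $x\in\RR^d$ is \dfn{regular} for $V$ if it is not a vantage point and $\nabla D_V(x)\neq0$. For such a point, put
\[u(x)=\paren*{\frac{x-v_1}{\Abs{x-v_1}},\ldots,\frac{x-v_k}{\Abs{x-v_k}}}\in\RR^{dk}.\]
A \dfn{tie} of $V$ is a pair $(a,b)$ of regular points with $D_V(a)=D_V(b)$, and its \dfn{tie vector} is $u(a)-u(b)$. Ties are \dfn{independent} if their tie vectors are linearly independent.
\end{definition}

The lower bound splits into three lemmas.

\begin{lemma}\label{lem:vernier}
If some $V\in\RR^{dk}$ has $N$ independent ties, then $\perm_{d,k}(n)\geq m^{2N}$ for all positive integers $m$ and $n$ with $n\geq2Nm$.
\end{lemma}

\begin{lemma}\label{lem:tiesd1}
If $d=1$, then some $V$ has $N$ independent ties.
\end{lemma}

\begin{lemma}\label{lem:tiesd2}
If $d\geq2$, then every $V$ consisting of $k$ distinct points has $N=dk$ independent ties.
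\end{lemma}

Together, with $m=\floor{n/(2N)}$, they give the lower bound in \cref{thm:main} (which is trivial for $n<2N$). We prove the first lemma here and the others in the next two sections.

\begin{proof}[Proof of Lemma~\ref{lem:vernier}]
The quantity $D_V(x)$ is a smooth function of $(V,x)$ as long as $x$ is not a vantage point. For a regular point $x$ and fixed $y\in\RR^d$ and $W\in\RR^{dk}$, Taylor's theorem gives
\begin{equation}\label{eq:taylor}
D_{V+\eps W}(x+\eps y)=D_V(x)+\eps\paren[\big]{\nabla D_V(x)\cdot y-u(x)\cdot W}+O(\eps^2).
\end{equation}

Let $(a_1,b_1),\ldots,(a_N,b_N)$ be independent ties. By regularity, there are $\alpha_i,\beta_i\in\RR^d$ with $\nabla D_V(a_i)\cdot\alpha_i=m$ and $\nabla D_V(b_i)\cdot\beta_i=-1$. By independence, for each $t\in[m^2]^N$ there is some $W_t\in\RR^{dk}$ with
\[(u(a_i)-u(b_i))\cdot W_t=t_i-\tfrac12\qquad\text{for all }i\in[N].\]
For $\eps>0$, $i\in[N]$, and $p,q\in\set{0,\ldots,m-1}$, put
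\[a_{i,p}=a_i+\eps p\alpha_i,\qquad b_{i,q}=b_i+\eps q\beta_i,\qquad V_t=V+\eps W_t.\]
Since $D_V(a_i)=D_V(b_i)$, equation \eqref{eq:taylor} yields
\begin{equation}\label{eq:vernier}
D_{V_t}(a_{i,p})-D_{V_t}(b_{i,q})=\eps\paren*{mp+q-t_i+\tfrac12}+O(\eps^2).
\end{equation}
There are only finitely many choices of $(t,i,p,q)$. We can therefore fix $\eps$ so small that each difference in \eqref{eq:vernier} has the sign of its nonzero main term, and so that all of the points $a_{i,p}$ and $b_{i,q}$ are regular for every $V_t$. As $mp+q$ takes each of the values $0,\ldots,m^2-1$ exactly once, we have
\begin{equation}\label{eq:recover}
t_i=\abs[\big]{\set{(p,q):D_{V_t}(a_{i,p})<D_{V_t}(b_{i,q})}}.
\end{equation}

It remains to obtain $n$ distinct candidates on which every $D_{V_t}$ is injective. List the $2Nm$ points $a_{i,p},b_{i,q}$, and pad the list to length $n$ with copies of $a_{1,0}$. Near each listed point, every $D_{V_t}$ has nonzero gradient, so its level sets are nowhere dense there. We may thus move the points one at a time, by amounts too small to change any sign in \eqref{eq:vernier}, so that each avoids the finitely many level sets of the functions $D_{V_t}$ through the earlier points. Every $V_t$ now witnesses an ordering of the resulting $n$-element set, and by \eqref{eq:recover} this ordering determines $t$. This gives $m^{2N}$ different orderings.
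\end{proof}

\section{The lower bound in \texorpdfstring{\cref{thm:main}}{Theorem 1.1}: ties for \texorpdfstring{$d=1$}{d = 1}}\label{sec:lowerd1}

On the line, a tie vector records which vantage points lie between the two tied points, so we look for nested ties.

\begin{proof}[Proof of Lemma~\ref{lem:tiesd1}]
Choose $v_1<\cdots<v_k$ so that the gaps $v_{\ell+1}-v_\ell$ are linearly independent over $\mathbb{Q}$. The slope of $D_V$ on $(v_\ell,v_{\ell+1})$ is $2\ell-k$, so for $i<j$ we have
\[D_V(v_j)-D_V(v_i)=\sum_{\ell=i}^{j-1}(2\ell-k)(v_{\ell+1}-v_\ell).\]
This vanishes exactly when $k$ is even and $(i,j)=(k/2,k/2+1)$. Hence $D_V$ takes exactly $N$ distinct values on the vantage points. Call them $\mu_1,\ldots,\mu_N$ in increasing order, and choose numbers $\lambda_i$ with $\mu_1<\lambda_1<\mu_2<\cdots<\mu_N<\lambda_N$.

Since $D_V$ is convex and tends to infinity in both directions, $\set{x:D_V(x)<\lambda_i}$ is a nonempty open interval with endpoints $b_i<a_i$ at which $D_V$ equals $\lambda_i$. These endpoints are neither vantage points nor minimizers, so by convexity they are regular. Thus $(a_i,b_i)$ is a tie. Its tie vector has $j$th entry $\sgn(a_i-v_j)-\sgn(b_i-v_j)$, so it is twice the indicator vector of $\set{j:D_V(v_j)<\lambda_i}$. These $N$ sets are nonempty and form a strictly increasing chain, so their indicator vectors are linearly independent.
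\end{proof}

\section{The lower bound in \texorpdfstring{\cref{thm:main}}{Theorem 1.1}: ties for \texorpdfstring{$d\geq2$}{d at least 2}}\label{sec:lowerd2}

In higher dimensions there are ties arbitrarily close to each vantage point. The other vantage points see the two tied points in almost the same direction, so we can treat the vantage points separately.

\begin{proof}[Proof of Lemma~\ref{lem:tiesd2}]
Let $T\subseteq(\RR^d)^k$ be the span of all tie vectors. It suffices to show that $T$ contains the $j$th block $\RR^d$ for each $j\in[k]$. The function $G(x)=\sum_{i\neq j}\Abs{x-v_i}$ is smooth near $v_j$. Let $H$ be the set of unit vectors $e\in\RR^d$ with $\nabla G(v_j)\cdot e\geq0$. For $e\in H$, the function
\[s\mapsto D_V(v_j+se)=s+G(v_j+se)\]
has positive derivative for small $s\geq0$. So for small $h>0$, the ray from $v_j$ in direction $e$ contains a regular point $x_e(h)$ with $D_V(x_e(h))=D_V(v_j)+h$, and $x_e(h)\to v_j$ as $h\to0$.

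For $e,e'\in H$, the pair $(x_e(h),x_{e'}(h))$ is a tie. The $j$th block of its tie vector is $e-e'$, and every other block tends to $0$ as $h\to0$. Being a subspace, $T$ is closed, so it contains the vector with $e-e'$ in block $j$ and zeros elsewhere. Finally, $H$ contains a hemisphere, which lies in no affine hyperplane because $d\geq2$. The differences $e-e'$ therefore span $\RR^d$.
\end{proof}

This completes the proof of \cref{thm:main}.

\end{document}
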